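\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf The stable part of the Van der Waals phase transition in Schwarzschild AdS with a cloud of strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the small/large black hole transition of Schwarzschild AdS with a cloud of strings when the strings are allowed to move. In every spacetime dimension $D\geq5$, for spherical and flat horizons, we obtain a necessary and sufficient condition for linear mode stability under all coupled perturbations of the metric and the strings: one explicit radial operator, independent of the multipole, must be nonnegative. We deduce that the critical point and the whole large black hole branch are stable, and that the coexistence line has a second end point. There is a unique pressure $P_J>0$ such that both coexisting phases are stable exactly for $P_J\leq P<P_c$. In five dimensions we prove $0.47<P_J/P_c<0.55$. In terms of the topological charge, the transition joins two stable black holes exactly for $\epsilon_c<\epsilon\leq\epsilon_J$, where $1.35<\epsilon_J/\epsilon_c<1.46$ in five dimensions.
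\end{abstract}

\section{Introduction}

Black holes in anti-de Sitter spacetime have a rich phase structure. Its first example is the Hawking--Page transition [1], which Witten related to deconfinement in the dual gauge theory [2]. Charged black holes have a transition between small and large sizes [3], and it takes the Van der Waals form when the cosmological constant is read as a pressure [4,5]. Tian enlarged this phase space by treating the curvature of the horizon as a topological charge [6].

A cloud of strings [7,8] produces a similar transition without electric charge. Headrick found its critical point in his study of hedgehog black holes [9], and Dey described the three branches [10]. Ghaffarnejad and Farsam [11] worked in five dimensions in the extended phase space, with the topological charge as a variable. They obtained a Van der Waals transition for $P<P_c$, its coexistence line and its mean field exponents. Chabab and Iraoui extended the critical point to all $D\geq5$ and added charge and quintessence [12]. Recently Chen and Mann studied transitions to solitons in the planar case [13].

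These works compare free energies of symmetric configurations. A cloud, however, has no pressure transverse to its strings, so it may clump in the way described by Jeans [14]. A positive heat capacity therefore does not show that a phase can persist. Chakrabortty reported stability of the geometry under tensor and vector perturbations [15,16]. The density of the strings fluctuates only in the scalar sector, and we know of no stability theorem for that sector. The corresponding question for coexisting Gauss--Bonnet black holes has been studied in [17].

In this paper we decide exactly which of these black holes are linearly stable, and so which part of the transition of [11] joins stable phases. We reduce the scalar sector to two coupled fields through the quadratic action, as Moncrief did for Schwarzschild [18]. The main step is an identity showing that no finite multipole can be unstable unless the limit of infinite multipole is unstable. It plays the role of the $S$-deformation of Ishibashi and Kodama [19], but it uses a nonlocal change of variable and gives a sharp condition.

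The paper is arranged as follows. Section 2 recalls the solution and its thermodynamics. Section 3 derives the perturbation equations and the stability criterion. Section 4 applies the criterion to the $T-S$ diagram and to the coexistence line. Section 5 concludes.

\section{Topological Schwarzschild AdS with a dynamical cloud of strings}

We write $D=n+2$ with $n\geq3$, so our $n$ is smaller by one than that of [11]. Let $(K,\gamma_{ij})$ be a round $n$-sphere of curvature $k>0$ or a flat torus with $k=0$. The cloud has one Nambu--Goto string, with world sheet $\Sigma(x_0)$ and induced metric $\hat g$, for each label $x_0\in K$. The action is
\begin{equation}\label{action}
8\pi\mathcal S=\frac12\int\sqrt{-g}\,(R-2\Lambda)\,d^{n+2}x-a\int_K\sqrt\gamma\,d^nx_0\int_{\Sigma(x_0)}\sqrt{-\hat g},
\end{equation}
with $a>0$ and $\Lambda=-n(n+1)/2l^2$. Radial strings have energy density $a/8\pi r^n$ and give the solution [9,11]
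\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\gamma_{ij}dx^idx^j,\qquad
f=k+\frac{r^2}{l^2}-\frac{2m}{r^{n-1}}-\frac{2a}{n\,r^{n-2}}.
\end{equation}
The metric function satisfies
\begin{equation}\label{bg}
(r^{n-2}f')'=2r^{n-4}\left[a\,r^{2-n}+(n-1)(f-k)\right].
\end{equation}
The mass, entropy, pressure and topological charge are
\begin{equation}
M=\frac{n\Omega m}{8\pi},\qquad S=\frac{\Omega r_+^n}{4},\qquad P=\frac{n(n+1)}{16\pi l^2},\qquad \epsilon=\Omega k^{n/2},
\end{equation}
where $r_+$ is the horizon radius and the volume factor $\Omega$ is held constant, as in [11]. With the dimensionless parameters
\begin{equation}
x=\frac{r_+^2}{l^2},\qquad \alpha=\frac{2a}{n\,r_+^{n-2}},
\end{equation}
the mass parameter and the temperature are given by
\begin{equation}\label{mT}
2m=r_+^{n-1}(k+x-\alpha),\qquad 4\pi Tr_+=(n-1)k+(n+1)x-\alpha .
\end{equation}
We assume $T>0$ throughout. Note that $m$ may be negative.

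\section{Perturbations of the black hole and its cloud}

We perturb the metric and move the string with label $x_0$ to $x_0^i+\xi^i(t,r,x_0)$. Displacements along a world sheet are reparametrizations. The perturbations split into tensor, vector and scalar harmonics on $K$, which decouple [20].

We impose reflecting conditions at infinity. We call the black hole {\it stable} if no perturbation of finite energy grows exponentially in time, apart from pure gauge. Below we drop the factor $8\pi$ in (\ref{action}). The symbol $D_i$ denotes the derivative on $K$, a dot and a prime denote $\partial_t$ and $\partial_r$, and $\simeq$ means equality up to a total $r$-derivative.

\subsection{Tensor and vector modes}

In this subsection $\nabla$ and $|\cdot|^2$ refer to the Lorentzian metric of the $(t,r)$ plane.

\begin{itemize}
\item A tensor mode is $h_{ij}=r^2h_T\,\mathbb T_{ij}$, with $\mathbb T$ transverse and traceless and $-D^2\mathbb T=\lambda_T\mathbb T$, $\lambda_T\geq0$. It changes neither the world sheets nor the transverse volume, so $\delta T^\mu{}_\nu=0$. The tensor equation of [21] then has no source:
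\begin{equation}
\nabla\cdot(r^n\nabla h_T)=(\lambda_T+2k)\,r^{n-2}h_T .
\end{equation}
Its conserved energy is nonnegative.

\item For a vector mode let $D_iV^i=0$ and $\int_K|V|^2=1$. We replace $\gamma_{ij}$ by $\gamma_{ij}+2\chi D_{(i}V_{j)}$ and $dx^i$ by $dx^i+V^iA$, where $A$ is a one-form on the $(t,r)$ plane, and we take $\xi^i=\xi V^i$. The gauge invariants are $F=dA$, $A^{(1)}=A-d\chi$ and $A^{(2)}=A+d\xi$. Expanding (\ref{action}) gives
\begin{equation}
L=-\frac18r^{n+2}|F|^2-\frac{\mu_V}{4}r^n|A^{(1)}|^2-\frac a2r^2|A^{(2)}|^2,
\end{equation}
where $\mu_V=2\int_KD_{(i}V_{j)}D^{(i}V^{j)}\geq0$. The conserved energy has density
\[
\frac14r^{n+2}F_{tr}^2+\frac{\mu_V}{4}r^n\Big(\frac{(A^{(1)}_t)^2}{f}+f(A^{(1)}_r)^2\Big)+\frac a2r^2\Big(\frac{(A^{(2)}_t)^2}{f}+f(A^{(2)}_r)^2\Big),
\]
which vanishes only for pure gauge.
\end{itemize}
A growing mode must have zero conserved energy, so neither sector contains one, in agreement with [15].

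\subsection{Scalar modes}

Let $-D^2Y=\lambda Y$ and $\int_KY^2=1$. For $\lambda=0$ the stress tensor remains $-a/8\pi r^n$ times the identity on the $(t,r)$ plane. Birkhoff's argument applies, and the perturbation only shifts $m$. For $\lambda>0$ we have
\begin{equation}
\mu\equiv\lambda-nk\geq0,
\end{equation}
with equality only for the dipole on the sphere.

We choose the gauge $h_{ij}=h_{ti}=0$. It is reached algebraically, so the field equations of these components follow from the others through the Noether identities, and the gauge may be fixed in the action [22]. We write
\begin{equation}
ds^2=-N^2dt^2+\frac{(dr+fvY\,dt)^2}{U}+r^2\gamma_{ij}(dx^i+X^idr)(dx^j+X^jdr),
\end{equation}
\[
U=f(1-2wY),\qquad NU^{-1/2}=1+\sigma Y,\qquad X^i=BD^iY,\qquad \xi^i=\xi D^iY,
\]
where $v,w,\sigma,B,\xi$ depend on $t$ and $r$. The gravitational Lagrangian in ADM form is
\[
\tfrac12(1+\sigma Y)\,r^n\left(K_{IJ}K^{IJ}-(K^I{}_I)^2+\mathcal R-2\Lambda\right).
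\]
To first order the extrinsic curvature of a time slice is
\[
K^r{}_r=\frac{\dot w-fv'-\frac12f'v}{\sqrt f}\,Y,\qquad
K^i{}_j=-\frac{\sqrt f\,v}{r}\,Y\delta^i_j,\qquad
K_{ri}=\frac{r^2\dot B-v}{2\sqrt f}\,D_iY .
\]
The slices have Bartnik's quasi-spherical form [23]. Put $\partial=\partial_r-X^iD_i$, $\vartheta=D_iX^i$ and $\kappa=n/r-\vartheta$. Their scalar curvature is exactly
\begin{align}
\mathcal R={}&\frac{n(n-1)k}{r^2}-2U\partial\kappa-\kappa\,\partial U-\frac{2}{r^2}U^{1/2}D^2U^{-1/2}\nonumber\\
&-U\Big(\kappa^2+\frac n{r^2}-\frac{2\vartheta}{r}+D_{(i}X_{j)}D^{(i}X^{j)}\Big).
\end{align}
Using $\int_K|D_iD_jY|^2=\lambda^2-(n-1)k\lambda$, the second order part of $\mathcal R$ integrates over $K$ to
\[
2\lambda\Big[2fwB'+(fw)'B+\frac{n+2}{r}fwB\Big]+(n-1)k\lambda fB^2-\frac{2\lambda w^2}{r^2}.
\]
At second order the strings contribute
\[
-\lambda a\,\sigma\xi+\frac{\lambda a r^2}{2}\Big[\frac{\dot\xi^2}{f}-f(\xi'+B)^2\Big],
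\]
where the first term comes from evaluating $1+\sigma Y$ at the displaced position. The quadratic Lagrangian is therefore
\begin{equation}\label{L}
L\simeq nr^{n-1}v\dot w+\frac\lambda4r^{n-2}(r^2\dot B-v)^2+\frac{\lambda ar^2}{2f}\dot\xi^2+\sigma\,\mathcal C-\frac\lambda2W_0,
\end{equation}
with
\begin{align}
\mathcal C&=n(r^{n-1}fw)'+\lambda r^{n-2}w-\lambda r^n\Big(fB'+\frac{f'}{2}B+\frac{n+1}{r}fB\Big)-\lambda a\xi,\\
W_0&=2r^{n-2}w^2-2r^{n-2}fw(r^2B)'-(n-1)kr^nfB^2+ar^2f(\xi'+B)^2.
\end{align}

To solve the constraint $\mathcal C=0$ we define
\begin{equation}\label{H}
H=r^{n-1}\Big[\lambda+\frac n2(rf'-2f)\Big]=\mu r^{n-1}+n(n+1)m+nar,\qquad C=\frac{n-1}{n}\,\mu r^{n-2},
\end{equation}
so that $H'=n(C+a)$. The function $H-\mu r^{n-1}$ is increasing, and at the horizon it equals $\frac n2r_+^{n-1}(4\pi Tr_++2k)$. Hence
\begin{equation}\label{Hpos}
H>\mu r^{n-1}\geq0\qquad(r\geq r_+).
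\end{equation}
We trade $w$ and $\xi$ for two fields $z$ and $\eta$, and introduce two abbreviations:
\begin{equation}
w=\frac{\lambda r}{n}B+\frac{\lambda Hz}{n^2r^{n-1}f},\qquad \eta=\xi-z,\qquad \Delta=a\eta-Cz,\qquad J=\frac{n\Delta}{H}.
\end{equation}
The constraint becomes algebraic in $B$:
\begin{equation}\label{con}
(Hz)'+HB+\frac{\lambda Hz}{nrf}=na\xi,\qquad\text{that is}\qquad B=J-z'-\frac{\lambda z}{nrf}.
\end{equation}
The equation of $B$ then determines $\sigma$, and $v$ is an auxiliary field. All three can be eliminated without losing any equation.

\medskip\noindent{\it Kinetic terms.} The first two terms of (\ref{L}) equal $\lambda Hv\dot z/nf+\frac\lambda4r^{n-2}(r^2\dot B+v)^2$. Eliminating $v$ gives
\[
-\frac{\lambda H^2\dot z^2}{n^2r^{n-2}f^2}-\frac{\lambda r^2H}{nf}\dot B\dot z\simeq\frac{\lambda r^2}{f}\Big[\frac{C+a}{2}\dot z^2-a\dot z\dot\xi\Big],
\]
where we inserted (\ref{con}), integrated the term $\dot z\dot z'$ by parts and used (\ref{H}). With the third term of (\ref{L}) this is $\lambda r^2(C\dot z^2+a\dot\eta^2)/2f$.

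\medskip\noindent{\it Potential terms.} We insert $w$ in $W_0$, integrate the terms containing $(r^2B)'$ by parts, and remove $(Hz)'$ by (\ref{con}). This gives
\[
W_0\simeq r^2f\big[CB^2+a(\xi'+B)^2\big]+\frac{2\lambda}{n}arB\xi-\frac{2\lambda}{n^2}\Big(1-\frac{\lambda}{nf}\Big)HzB+\frac{2\lambda^2H^2z^2}{n^4r^nf^2}.
\]
Now put $B=b-\lambda z/nrf$ with $b=J-z'$. The terms with negative powers of $f$ add up to $-(\lambda^2/n^3)(Hz^2/f)'$. The others are
\[
r^2f\big[Cb^2+a(\eta'+J)^2\big]+\frac{2\lambda}{n}\Big[rb\Delta-arz\xi'-\frac{Hzb}{n}\Big].
\]
The last bracket equals
\[
rJ\Delta-a(rz\xi)'+(C+a)(rzz'+z^2)+\frac{Hzz'}{n}\simeq rJ\Delta-\frac{n-2}{2}Cz^2 .
\]
We thus arrive at the reduced Lagrangian
\begin{equation}\label{red}
L\simeq\frac\lambda2\Big[\frac{r^2}{f}(C\dot z^2+a\dot\eta^2)-W\Big],
\end{equation}
\begin{equation}\label{W}
W=r^2f\big[C(z'-J)^2+a(\eta'+J)^2\big]+\frac{2\lambda r}{H}\Delta^2-\frac{(n-2)\lambda}{n}Cz^2 .
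\end{equation}
As a check, for $n=2$ and $a=\Lambda=0$ the field $rz$ obeys the Zerilli equation.

For the dipole $C=0$. Then $z$ drops out, which reflects the residual gauge freedom, and $W\geq0$. So the dipole is always stable.

For $\mu>0$ the kinetic term defines the norm $\int r^2(Cz^2+a\eta^2)\,dr/f$. Since $f/r^2$ is bounded, the form $\int W\,dr$ on $C_c^\infty(r_+,\infty)$ is bounded below in this norm. The precise meaning of our reflecting condition is that we take its Friedrichs extension (see [24] for the possible extensions in AdS). This selects the faster fall-off of each field, $z=O(r^{1-n})$ and $\xi\to0$, so the boundary metric and the ends of the strings are held fixed. By the spectral theorem, a multipole has no exponentially growing solution if and only if
\begin{equation}\label{pos}
\int_{r_+}^\infty W\,dr\geq0\qquad\text{for all }z,\eta\in C_c^\infty(r_+,\infty).
\end{equation}

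\subsection{Behavior at large multipoles}

We shall compare (\ref{pos}) with the form
\begin{equation}\label{I}
I[\varphi]=\int_{r_+}^\infty\Big[r^2f\varphi'^2-\frac{2(n-2)a}{n}\,r^{2-n}\varphi^2\Big]dr .
\end{equation}
Its first term is the tension of the bent strings. Its second term is their mutual attraction, which is absent in four dimensions.

Fix $\varphi\in C_c^\infty(r_+,\infty)$ and take $\eta=\varphi$ and $z=2(n-1)a\varphi/nC$. Then $\Delta=-(n-2)a\varphi/n$. As $\lambda\to\infty$, the functions $z$, $z'$ and $J$ are $O(1/\lambda)$, while
\[
\frac H\lambda\to r^{n-1},\qquad \frac C\lambda\to\frac{n-1}{n}r^{n-2},
\]
uniformly on the support of $\varphi$. The last two terms of (\ref{W}) tend to
\[
\frac{2(n-2)^2-4(n-1)(n-2)}{n^2}\,a^2r^{2-n}\varphi^2=-\frac{2(n-2)}{n}\,a^2r^{2-n}\varphi^2 .
\]
Hence $\int W\,dr\to aI[\varphi]$. If $I$ takes a negative value, every sufficiently large multipole is unstable.

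We also need $I$ on functions that are smooth on $[r_+,\infty)$, with $\varphi=O(r^{-2})$ and $\varphi'=O(r^{-3})$. Cutting such a function off at a large radius $r_0$ changes $I$ by $O(1/r_0)$. Near the horizon we use a cutoff that rises from $0$ to $1$ linearly in $\ln(r-r_+)$ for $\delta^2<r-r_+<\delta$, and then smooth it. Since $f(r_+)=0$, this changes $I$ by $O(1/|\ln\delta|)$. So if $I\geq0$ on $C_c^\infty(r_+,\infty)$, the same holds on this larger class.

\subsection{Behavior at finite multipoles}

We now assume $I\geq0$ and prove (\ref{pos}) for every $\mu>0$. Define
\begin{equation}
\nu=\frac{\mu r^{n-1}}{H},\qquad \theta=1-\nu,\qquad e=\frac{nar}{H},\qquad \tau=(n-1)\theta-e,
\end{equation}
\[
\beta=(n-1)\theta-\nu\tau=(n-1)\theta^2+\nu e .
\]
By (\ref{Hpos}) we have $0<\theta<1$. At infinity $\theta$ and $\beta$ are $O(r^{2-n})$. From $rH'/H=(n-1)\nu+e$ we find
\begin{equation}
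r\nu'=\nu\tau,\qquad re'=(\tau-n+2)e,\qquad r\beta'=-2\nu\tau^2-(n-2)\nu e .
\end{equation}
These relations give two identities:
\begin{align}
(r^{n-2}\beta)'&=r^{n-3}\big[(n-1)(n-2)\theta^2-2\nu\tau^2\big],\label{id1}\\
\tfrac12r^{4-n}(\theta r^{n-2}f')'&=\beta f+ar^{2-n}-\frac{\lambda\beta}{n}.\label{id2}
\end{align}
The first follows directly from the formula for $r\beta'$. By (\ref{bg}), the left side of the second is
\[
\theta\big[ar^{2-n}+(n-1)(f-k)\big]-\tfrac12\nu\tau rf'.
\]
Here we substitute $\frac12\nu rf'=\nu f+(\mu-\lambda\nu)/n$, which is (\ref{H}), and $\nu ar^{2-n}=\mu e/n$. Using $\tau+e=(n-1)\theta$ and $\mu+nk=\lambda$ we obtain (\ref{id2}).

Given $z,\eta\in C_c^\infty(r_+,\infty)$, let $p$ be the solution of
\begin{equation}\label{p}
p'+\frac{(n-2)\theta}{r}\,p=-\frac{(n-2)\lambda}{n}\,z
\end{equation}
that vanishes near the horizon. It is bounded, and $p'=O(r^{1-n})$. Put
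\begin{equation}
p_1=\theta p,\qquad p_2=\nu p,\qquad p_3=p_2'-\frac{n(ap_2-Cp_1)}{H}=\nu\Big(p'+\frac{2\tau}{r}p\Big).
\end{equation}
The last equality uses $n(a\nu-C\theta)/H=-\nu\tau/r$. With these choices
\begin{align}
Cp_1(z'-J)+ap_2(\eta'+J)+p_3\Delta&=Cp_1z'+ap_2\eta'+p_2'\Delta\nonumber\\
&\simeq-z\big[(Cp_1)'+Cp_2'\big]=\frac{(n-2)\lambda}{n}Cz^2,\label{cross}
\end{align}
and there is no boundary term because $z$ and $\eta$ have compact support. The three positive terms of $W$ obey
\begin{align*}
r^2fC(z'-J)^2&\geq2Cp_1(z'-J)-\frac{Cp_1^2}{r^2f},\\
r^2fa(\eta'+J)^2&\geq2ap_2(\eta'+J)-\frac{ap_2^2}{r^2f},\\
\frac{2\lambda r}{H}\Delta^2&\geq2p_3\Delta-\frac{Hp_3^2}{2\lambda r}.
\end{align*}
We add these inequalities, use (\ref{cross}), and express $z$ through (\ref{p}). The result is
\begin{equation}\label{WE}
\int W\,dr\geq\int\Big[\frac{(n-2)\lambda}{n}Cz^2-\frac{Hp_3^2}{2\lambda r}-\frac{Cp_1^2+ap_2^2}{r^2f}\Big]dr=\frac\mu\lambda\int E\,dr,
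\end{equation}
where
\begin{equation}
E=r^{n-2}\Big[\frac{n-1}{n-2}\Big(p'+\frac{(n-2)\theta}{r}p\Big)^2-\frac\nu2\Big(p'+\frac{2\tau}{r}p\Big)^2\Big]-\frac{\lambda\beta r^{n-4}}{nf}p^2 .
\end{equation}
The dependence of $E$ on the multipole can be collected into one square and one total derivative:
\begin{align}
E={}&\frac{n\,r^{n-2}}{2(n-2)}p'^2-\frac{a\,p^2}{r^2f}+\frac\theta2r^{n-2}\Big(p'-\frac{f'}{f}p\Big)^2\nonumber\\
&+\Big[r^{n-3}\Big(\beta+\frac{\theta rf'}{2f}\Big)p^2\Big]'.\label{key}
\end{align}
To verify this we compare coefficients.
\begin{itemize}
\item The coefficient of $p'^2$ is $r^{n-2}\big[\frac{n}{2(n-2)}+\frac\theta2\big]$ on both sides.
\item The coefficient of $pp'$ is $2r^{n-3}\beta$ on both sides.
\item The coefficient of $p^2$ on the right is
\[
-\frac{a}{r^2f}+(r^{n-3}\beta)'+\frac{(\theta r^{n-2}f')'}{2f}.
\]
By (\ref{id1}) and (\ref{id2}) this equals $r^{n-4}\big[(n-1)(n-2)\theta^2-2\nu\tau^2-\lambda\beta/nf\big]$, which is the coefficient on the left.
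\end{itemize}
The quantity differentiated in (\ref{key}) vanishes near the horizon and is $O(1/r)$ at infinity. The square has a positive coefficient. It remains to treat the first two terms.

Put $\varphi(r)=-\int_r^\infty p\,dr/(r^2f)$. This function is constant near the horizon and is $O(r^{-3})$ at infinity, with $\varphi'=O(r^{-4})$. Hence $I[\varphi]\geq0$. Let
\[
Z=\int\frac{p^2}{r^2f}\,dr=\int r^2f\varphi'^2\,dr=-\int p'\varphi\,dr .
\]
The Cauchy--Schwarz inequality and $I[\varphi]\geq0$ give
\[
Z^2\leq\int r^{n-2}p'^2dr\int r^{2-n}\varphi^2dr\leq\frac{nZ}{2(n-2)a}\int r^{n-2}p'^2dr .
\]
So $aZ\leq\frac{n}{2(n-2)}\int r^{n-2}p'^2dr$. Therefore $\int E\,dr\geq0$, and (\ref{WE}) proves (\ref{pos}).

Finally, the substitution $\psi=r\varphi$ turns (\ref{I}) into
\begin{equation}\label{Ipsi}
I=\int_{r_+}^\infty\Big[f\psi'^2+\Big(\frac2{l^2}+\frac{2(n-1)m}{r^{n+1}}\Big)\psi^2\Big]dr .
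\end{equation}
With the tortoise coordinate $dr_*=dr/f$, we have proved the following.

\medskip\noindent{\bf Stability criterion.} {\it Let $n\geq3$, $k\geq0$, $a>0$ and $T>0$. The black hole is stable under all tensor, vector and scalar perturbations of the metric and the strings if and only if the operator
\begin{equation}
-\frac{d^2}{dr_*^2}+f\Big(\frac2{l^2}+\frac{2(n-1)m}{r^{n+1}}\Big)
\end{equation}
is nonnegative on $C_c^\infty(r_+,\infty)$. Otherwise all sufficiently large scalar multipoles are unstable. In particular, every such black hole with $m\geq0$ is stable.}

\section{Critical phenomena with a dynamical cloud of strings}

\subsection{$T-S$ criticality}

In the variable $u=r_+/r$ we have $I=r_+(kQ_1+xQ_2-\alpha Q_3)$, where
\begin{align*}
Q_1&=\int_0^1(1-u^{n-1})\varphi_u^2\,du,\qquad Q_2=\int_0^1(u^{-2}-u^{n-1})\varphi_u^2\,du,\\
Q_3&=\int_0^1\big[(u^{n-2}-u^{n-1})\varphi_u^2+(n-2)u^{n-4}\varphi^2\big]du .
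\end{align*}
These forms are positive and depend only on $n$. The criterion therefore reads
\begin{equation}\label{astar}
\alpha\leq\alpha_*(k,x)\equiv\inf_{\varphi\neq0}\frac{kQ_1+xQ_2}{Q_3}.
\end{equation}
As an infimum of linear functions with positive coefficients, $\alpha_*$ is homogeneous of degree one, nondecreasing and concave. In particular it is continuous for $x>0$.

By (\ref{mT}), the potential in (\ref{Ipsi}) is nonnegative for $r\geq r_+$ when $2x+(n-1)(k+x-\alpha)\geq0$. This bounds $\alpha_*$ from below. For an upper bound we take $\varphi=u^j$ with $j\geq2$, which is allowed by the cutoff argument of section 3.3. Together these give
\begin{equation}\label{bounds}
k+\frac{n+1}{n-1}x\leq\alpha_*\leq\frac{j^2(2j+n-3)}{(j+n-2)^2}\Big[\frac{(n-1)k}{2j-1}+\frac{(n+1)x}{2j-3}\Big].
\end{equation}
The choice $j=5$ yields
\begin{equation}\label{cn}
\alpha_*\leq c_n\big[(n-1)k+(n+1)x\big],\qquad c_n=\frac{25(n+7)}{7(n+3)^2}<1\quad(n\geq3).
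\end{equation}
The bracket is the extremal value of $\alpha$, so black holes close to extremality are unstable.

At fixed $P$, $a$ and $k$, the parameter $\alpha$ decreases with $r_+$ while $x$ increases. Hence there is a unique radius $r_J$, with positive temperature, such that the black hole is stable exactly for $r_+\geq r_J$. This includes the planar heavy quark cloud of [15].

From now on $k>0$. Along an isobar
\begin{equation}
4\pi r_+^2\frac{dT}{dr_+}=(n+1)x-(n-1)(k-\alpha),\qquad 4\pi r_+^3\frac{d^2T}{dr_+^2}=(n-1)(2k-n\alpha).
\end{equation}
Both derivatives vanish at the known critical point [11,12],
\begin{equation}\label{crit}
r_c=\Big(\frac ak\Big)^{\frac1{n-2}},\qquad P_c=\frac{(n-1)(n-2)k}{16\pi r_c^2},\qquad T_c=\frac{(n-2)k}{2\pi r_c},
\end{equation}
where $\alpha=2k/n$. For $P<P_c$ the slope $dT/dr_+$ has two zeros, which separate the small, intermediate and large branches.

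Wherever $dT/dr_+\leq0$ we have $\alpha<k$, and this remains true at all larger radii. By (\ref{mT}) it implies $m>0$. Thus the critical point, its neighborhood, and the entire intermediate and large branches are dynamically stable. The radius $r_J$ lies on the small branch, where the heat capacity is positive.

\subsection{$P-T$ coexistence line}

At fixed $T$, $P$, $a$ and $k$ the black holes are the stationary points of the Landau function $\mathcal G=M-TS$, given by
\begin{equation}
\frac{16\pi}{\Omega}\mathcal G(r)=n\Big(\frac{r^{n+1}}{l^2}+kr^{n-1}\Big)-2ar-4\pi Tr^n .
\end{equation}
Two phases coexist when its minima $r_s<r_l$ have equal depth. Since $\partial_T[\mathcal G(r_l)-\mathcal G(r_s)]=S_s-S_l<0$, there is at most one such pair for each pressure, and it requires $P<P_c$.

Let $y=r_l/r_s$, and let $x$ and $\alpha$ refer to the small black hole. With $r=r_ss$, the function $\mathcal G$ is a positive multiple of
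\[
g(s)=n(xs^{n+1}+ks^{n-1}-\alpha s)-4\pi Tr_ss^n .
\]
The coexistence conditions $g'(1)=g'(y)=0$ and $g(1)=g(y)$ are equivalent to
\begin{equation}
g'(1)=0,\qquad \int_1^yg''ds=\int_1^ys\,g''ds=0 .
\end{equation}
Now $g''$ is $s^{n-3}$ times a quadratic with constant term $n(n-1)(n-2)k$. This quadratic is therefore the orthogonal polynomial of degree two for the weight $s^{n-3}$ on $[1,y]$. Its zeros satisfy $1<s_1<s_2<y$. Comparing coefficients, and using $g'(0)=-n\alpha$, we obtain
\begin{equation}\label{xs}
x=\frac{(n-1)(n-2)k}{n(n+1)s_1s_2},\qquad 4\pi Tr_s=(n-2)k\Big(\frac1{s_1}+\frac1{s_2}\Big),
\end{equation}
\begin{equation}\label{as}
\alpha=(n-1)(n-2)k\int_0^1s^{n-3}\Big(1-\frac s{s_1}\Big)\Big(1-\frac s{s_2}\Big)ds .
\end{equation}
Conversely, for each $y>1$ these formulas give positive $x$, $\alpha$ and $T$, with $g''>0$ at $s=1$ and $s=y$. They therefore define a coexisting pair.

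Both zeros increase with $y$. This is a classical property of Markov type [25], and the proof here is short. Let $\{i,j\}=\{1,2\}$. Orthogonality gives $\int_1^ys^{n-3}(s-s_i)(s-s_j)^2ds=0$. We differentiate in $y$. The term containing $ds_j/dy$ vanishes by orthogonality, and we are left with
\[
\frac{ds_i}{dy}\int_1^ys^{n-3}(s-s_j)^2ds=y^{n-3}(y-s_i)(y-s_j)^2>0 .
\]
By (\ref{xs}) and (\ref{as}), $x$ is strictly decreasing in $y$ and $\alpha$ is strictly increasing.

The two ends of the line are as follows.
\begin{itemize}
\item As $y\to1$, both zeros tend to $1$ and we reach the critical point. There $\alpha=2k/n<k\leq\alpha_*$.
\item As $y\to\infty$, the ratios $s_i/y$ tend to the zeros for the same weight on $[0,1]$, which are positive. Hence $s_i\to\infty$, $x\to0$ and $\alpha\to(n-1)k$. By (\ref{cn}), $\alpha>\alpha_*$ for large $y$.
\end{itemize}
The difference $\alpha-\alpha_*(k,x)$ is continuous and strictly increasing in $y$, so it has exactly one zero $y_J$. By homogeneity $y_J$ depends only on $n$.

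At fixed $a$ and $k$ the pressure is proportional to $x\alpha^{2/(n-2)}$. It is continuous in $y$, tends to $P_c$ and to $0$ at the two ends, and takes no value twice, because each pressure has at most one coexisting pair. So it decreases strictly with $y$. We define $P_J=P(y_J)$. Since (\ref{crit}) gives $P_c\propto(\epsilon/a)^{2/(n-2)}$, the result can also be stated in terms of the topological charge.

\medskip\noindent{\bf Stable part of the coexistence line.} {\it In every dimension $D=n+2\geq5$ there is a unique $P_J\in(0,P_c)$ such that both coexisting black holes are stable if and only if
\begin{equation}
P_J\leq P<P_c .
\end{equation}
The ratio $P_J/P_c$ depends only on $n$. At fixed $P$ and $a$, the same condition is
\begin{equation}
\epsilon_c<\epsilon\leq\epsilon_J,\qquad \epsilon_J=\epsilon_c\,(P_c/P_J)^{(n-2)/2},
\end{equation}
where $\epsilon_c$ is the charge at which $P_c=P$. For $P<P_J$ the large black hole is still stable, but every small black hole at or below the coexistence temperature is unstable.}
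\medskip

The last assertion holds because these black holes have $r_+\leq r_s<r_J$.

\subsection{The end point in five dimensions}

For $n=3$, the case of [11], coexistence means that $g(s)=3x(s-1)^2(s-y)^2+\text{const}$. Writing $q=1+4y+y^2$, we find
\begin{equation}\label{five}
x=\frac kq,\qquad \alpha=\frac{2ky(1+y)}{q},\qquad \frac P{P_c}=\frac{54y^2(1+y)^2}{q^3},\qquad \frac T{T_c}=\frac{9y(1+y)^2}{q^2}.
\end{equation}
We bound $y_J$ from both sides.
\begin{itemize}
\item With $j=2$, (\ref{bounds}) gives $\alpha_*\leq\frac{32}{27}k+\frac{64}{9}x$. By (\ref{five}) the small black hole is unstable when $11y^2-37y-112>0$. This holds at $y=53/10$, so $y_J<53/10$.

\item At $y=9/2$ the form $I$ is a positive multiple of
\[
\int_1^\infty\Big[\Pi\,\varphi_s^2-\frac{99}{2s}\varphi^2\Big]ds,\qquad \Pi=s^4+\frac{157}{4}s^2-\frac{99}{2}s+\frac{37}{4}.
\]
Put $\varphi_0=s^{-3/2}$. For compactly supported $\varphi$ this integral equals
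\[
\int_1^\infty\Big[\Pi\varphi_0^2\Big(\frac{\varphi}{\varphi_0}\Big)_s^2+\mathcal V\varphi^2\Big]ds,
\]
where
\[
\mathcal V=-\frac{(\Pi\varphi_{0,s})_s}{\varphi_0}-\frac{99}{2s}=\frac{3(s-1)(12s^3+12s^2-145s+185)}{16s^2}.
\]
With $s=1+\omega$ the cubic is $12\omega^3+(48\omega^2-85\omega+64)$. The quadratic has negative discriminant, so $\mathcal V\geq0$ for $s\geq1$. This black hole is stable, and $y_J\geq9/2$.
\end{itemize}
The coexistence temperature increases with the pressure, by the Clapeyron equation. Inserting the two values of $y$ in (\ref{five}) therefore gives
\begin{equation}
0.47<\frac{P_J}{P_c}<0.55,\qquad 0.74<\frac{T_J}{T_c}<0.80,\qquad 1.35<\frac{\epsilon_J}{\epsilon_c}<1.46 .
\end{equation}

\section{Conclusion}

We treated the cloud of strings as dynamical matter and found the exact condition for linear mode stability of its AdS black hole in all dimensions $D\geq5$. The identity (\ref{key}) reduces the coupled problem at every multipole to a single radial inequality. The critical point found in [9,11,12] satisfies this inequality, so its mean field behavior concerns black holes that are stable against all linear perturbations.

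The coexistence line joins stable phases only down to the pressure $P_J$, which in five dimensions is about half of the critical pressure. Since $P/P_c\to0$ as $a\to0$ at fixed $P$ and $k$, the approach to the Hawking--Page limit discussed in [11] lies in the region where the small black hole is unstable.

Our results are linear and use reflecting boundary conditions. They do not establish nonlinear stability or global minimality of the free energy, and they do not identify the end state below $P_J$. We have not treated hyperbolic horizons, for which $\theta$ can be negative and the Van der Waals transition is absent.

\vskip .5cm
\noindent{\bf References}
\begin{description}
\item[1.] S. W. Hawking and D. N. Page, {\it Thermodynamics of black holes in anti-de Sitter space}, Commun. Math. Phys. {\bf 87}, 577 (1983).
\item[2.] E. Witten, {\it Anti-de Sitter space, thermal phase transition, and confinement in gauge theories}, Adv. Theor. Math. Phys. {\bf 2}, 505 (1998).
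\item[3.] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, {\it Charged AdS black holes and catastrophic holography}, Phys. Rev. D {\bf 60}, 064018 (1999).
\item[4.] D. Kastor, S. Ray and J. Traschen, {\it Enthalpy and the mechanics of AdS black holes}, Class. Quant. Grav. {\bf 26}, 195011 (2009).
\item[5.] D. Kubiz\v{n}\'{a}k and R. B. Mann, {\it P-V criticality of charged AdS black holes}, JHEP {\bf 07}, 033 (2012).
\item[6.] Y. Tian, {\it The last (lost) charge of a black hole}, arXiv:1804.00249.
\item[7.] P. S. Letelier, {\it Clouds of strings in general relativity}, Phys. Rev. D {\bf 20}, 1294 (1979).
\item[8.] J. Stachel, {\it Thickening the string. I. The string perfect dust}, Phys. Rev. D {\bf 21}, 2171 (1980).
\item[9.] M. Headrick, {\it Hedgehog black holes and the Polyakov loop at strong coupling}, Phys. Rev. D {\bf 77}, 105017 (2008).
\item[10.] T. K. Dey, {\it Phase transition of AdS Schwarzschild black hole and gauge theory dual in presence of external string cloud}, arXiv:1711.07008.
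\item[11.] H. Ghaffarnejad and M. Farsam, {\it The last lost charge and phase transition in Schwarzschild AdS minimally coupled to a cloud of strings}, arXiv:1806.06688.
\item[12.] M. Chabab and S. Iraoui, {\it Thermodynamic criticality of d-dimensional charged AdS black holes surrounded by quintessence with a cloud of strings background}, arXiv:2001.06063.
\item[13.] Z. Chen and R. B. Mann, {\it Soliton-black hole phase transitions in the presence of string clouds}, arXiv:2607.21837.
\item[14.] J. H. Jeans, {\it The stability of a spherical nebula}, Phil. Trans. R. Soc. A {\bf 199}, 1 (1902).
\item[15.] S. Chakrabortty, {\it Dissipative force on an external quark in heavy quark cloud}, Phys. Lett. B {\bf 705}, 244 (2011).
\item[16.] S. Chakrabortty and T. K. Dey, {\it Back reaction effects on the dynamics of heavy probes in heavy quark cloud}, arXiv:1602.04761.
\item[17.] {\it Linear mode stability of charged Gauss--Bonnet--AdS black holes along the triple line}, arXiv:2612.43325.
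\item[18.] V. Moncrief, {\it Gravitational perturbations of spherically symmetric systems. I. The exterior problem}, Ann. Phys. {\bf 88}, 323 (1974).
\item[19.] A. Ishibashi and H. Kodama, {\it Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. {\bf 110}, 901 (2003).
\item[20.] H. Kodama and A. Ishibashi, {\it A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, Prog. Theor. Phys. {\bf 110}, 701 (2003).
\item[21.] H. Kodama and A. Ishibashi, {\it Master equations for perturbations of generalized static black holes with charge in higher dimensions}, Prog. Theor. Phys. {\bf 111}, 29 (2004).
\item[22.] H. Motohashi, T. Suyama and K. Takahashi, {\it Fundamental theorem on gauge fixing at the action level}, Phys. Rev. D {\bf 94}, 124021 (2016).
\item[23.] R. Bartnik, {\it Quasi-spherical metrics and prescribed scalar curvature}, J. Diff. Geom. {\bf 37}, 31 (1993).
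\item[24.] A. Ishibashi and R. M. Wald, {\it Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime}, Class. Quant. Grav. {\bf 21}, 2981 (2004).
\item[25.] G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., American Mathematical Society (1975).
\end{description}

\end{document}
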